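\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Fair quantum Monty Hall games with the least disturbance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The host of the three-box quantum Monty Hall game is known to obtain a fair game by a measurement that sends a localized prize to another box with probability $1/2$. We show that the least possible probability is $1/18$ for one such measurement and $(3-2\sqrt2)/6\approx0.029$ for a sequence of them, whereas a classical host needs $1/4$. We then find the exact value of the multi-stage game for any number of boxes and any limits on the disturbance at the successive stages, even when arbitrary superpositions of boxes may be chosen. We also prove the conjecture of D'Ariano {\it et al.} that a host who keeps only classical records and leaves the prize untouched has a unique optimal preparation.
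\end{abstract}
\maketitle

Quantum game theory asks how the balance of a game changes when the players handle quantum systems. Superposition \cite{Meyer,GVW} and entanglement \cite{EWL} were the first resources found to give an advantage, and Li, Zhang, Huang and Guo \cite{Li} added measurement to the list: a host who may measure the prize can make the Monty Hall game fair. Here we show that she can do so with far less disturbance of the prize than any classical host, and we determine exactly what each amount of disturbance is worth.

The measurement of Ref.~\cite{Li} randomizes the prize completely. D'Ariano {\it et al.} \cite{DAriano} objected that it amounts to a reshuffle, which would serve a classical host equally well. They solved a three-dimensional game in which the prize is untouched and any vector may serve as a box, and recovered the classical value $2/3$. They also conjectured that the uniform preparation is the only optimal one for a host with classical records; we know of no earlier proof. The classical probabilities appear again in a formulation with generalized measurements \cite{Zander}. Flitney and Abbott \cite{FA} introduced a different game, in which the players' choices are quantum registers, and games of that kind have been studied with noise \cite{Gawron} and with more boxes \cite{QD}. Our solution contains the values found in Refs.~\cite{Li} and \cite{DAriano} as its two extreme cases.

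In the classical game, Alice hides a particle in one of three boxes. Bob names a box, Alice opens another that is empty, and Bob makes a final choice. By starting at random and then switching, he finds the particle with probability $P_B=2/3$ \cite{Gill}. Suppose that before his final choice Alice may move the particle to the other closed box, with probability at most $t$ wherever it lies. The same plan still gives Bob $\frac23(1-t)$, so a fair game, $P_B=1/2$, requires $t\ge1/4$. The question is whether a quantum host under the same restriction can do better.

We state the rules for $N\ge3$ boxes. Alice prepares a particle in ${\cal H}_N=\mathbb C^N$, possibly entangled with an auxiliary system. The stages are labelled $n=N,N-1,\dots,3$ by the dimension of the space ${\cal H}_n$ that is still closed. At stage $n$, (i) Bob names a unit vector $b\in{\cal H}_n$; (ii) Alice selects a unit vector $e\in{\cal H}_n$, orthogonal to $b$, that is certainly empty; (iii) she runs a {\it procedure} of her choice, that is, an adaptive sequence of measurements which ends with probability one and leaves $e$ empty. Then $e$ is opened, and ${\cal H}_{n-1}$ is its orthogonal complement in ${\cal H}_n$. At the end Bob names any unit vector of ${\cal H}_2$ and wins if the particle is found there. In the {\it box game} of Ref.~\cite{Li}, $b$ and $e$ belong to the basis $\ket0,\dots,\ket{N-1}$. In the {\it continuous game} of Ref.~\cite{DAriano}, they are arbitrary.

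By a measurement we mean $\psi\mapsto K_i\psi$ with $K_i\ge0$ and $\sum_iK_i^2=I$, acting on the particle and possibly on the auxiliary system. No unitary is applied after an outcome. In step (ii) Alice may operate freely on the auxiliary system alone. In the box game she may also make measurements diagonal in the boxes, which never move the particle. As in Ref.~\cite{Li}, the other measurements are called collective.

Our one new rule limits the disturbance in step (iii). On ${\cal H}_{n-1}$ and the auxiliary system, let $\Pi$ be the projector onto Bob's box and let $Q=I-\Pi$. For an input $\psi$, the probability that a given procedure leaves the particle in Bob's box has the form $\bra\psi A\ket\psi$ with $0\le A\le I$. We require every procedure used at stage $n$ to satisfy
\begin{equation}
\Pi(I-A)\Pi\le t_n\Pi,\qquad QAQ\le t_nQ,
\label{rule}
\end{equation}
and we call the least such $t_n$ its {\it disturbance}. In words, a particle inside Bob's box gets out, and a particle outside gets in, with probability at most $t_n$. The equilibrium measurement of Ref.~\cite{Li} has disturbance $1/2$. Throughout we write
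\begin{equation}
a_n=\arcsin\sqrt{t_n},\qquad \theta_n=\arcsin\frac1{\sqrt n}.
\end{equation}

We begin with the box game for $N=3$, and put $t=t_3$. If Alice places the particle in a definite box, Eq.~(\ref{rule}) leaves Bob his classical $\frac23(1-t)$. She therefore prepares $(\ket0+\ket1+\ket2)/\sqrt3$ and finds an empty box without destroying the superposition. Say that Bob names $\ket0$. Alice makes the diagonal measurement $K_j=\proj0/\sqrt2+\proj j$, $j=1,2$. The outcomes are symmetric, and for $j=1$ box $2$ is empty and the state is
\begin{equation}
\sin\theta_3\ket0+\cos\theta_3\ket1 .
\label{state}
\end{equation}
Her procedure starts with a von Neumann measurement in the slightly tilted basis
\begin{equation}
\ket{\phi_0}=\cos\alpha\ket0+\sin\alpha\ket1,\qquad
\ket{\phi_1}=-\sin\alpha\ket0+\cos\alpha\ket1,\qquad 0\le\alpha\le\frac\pi4-\theta_3 .
\end{equation}
After outcome $i$ she aims to bring the particle into box $i$. At this point it would be found in the wrong box with probability $\sin^2\alpha$.

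Whatever the input was, Alice now knows the Bloch vector ${\bf r}$ of the particle. Let ${\bf m}$ be that of $\ket i$. A von Neumann measurement along an axis bisecting the two \cite{Pechen} gives the mean Bloch vector $({\bf r}+{\bf m})/2$, and so halves the probability of the wrong box. After $k$ collective measurements in all, this probability is $\epsilon=2^{1-k}\sin^2\alpha$. She can also obtain $\epsilon=0$, by alternating measurements in the bases $\{\ket0,\ket1\}$ and $\{(\ket0\pm\ket1)/\sqrt2\}$ until she finds the particle in box $i$ \cite{Roa}. We denote this choice by $k=\infty$. In every case she ends with a secret measurement of the position.

This procedure has $A=(1-\epsilon)\proj{\phi_0}+\epsilon\proj{\phi_1}$. Its disturbance, and the probability $p'$ that the state (\ref{state}) ends in Bob's box, are
\begin{equation}
t=\sin^2\alpha\,(1+2^{1-k}\cos2\alpha),\qquad
p'=\epsilon+(1-2\epsilon)\sin^2(\theta_3+\alpha)\le\frac12 .
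\label{tp}
\end{equation}
The final density operator is $p'\proj0+(1-p')\proj1$, so no final vector gives Bob more than $1-p'$. The game is fair at $\alpha=\pi/4-\theta_3$, where $\cos2\alpha=2\sqrt2/3$ and
\begin{equation}
t=t_*\Big(1+2^{1-k}\,\frac{2\sqrt2}3\Big),\qquad t_*=\frac{3-2\sqrt2}6 .
\end{equation}
This equals $1/18$ for $k=1$ and approaches $t_*$ exponentially in $k$.

We claim that these strategies belong to Nash equilibria: $k=1$ when only one collective measurement, on the particle alone, is permitted, and $k=\infty$ when there is no such limit. For $k=1$, Eq.~(\ref{tp}) reads $2t=\sin^22\alpha$ and $2p'=\sin^2\theta_3+\sin^2(\theta_3+2\alpha)$. For $k=\infty$ it reads $t=\sin^2\alpha$ and $p'=\sin^2(\theta_3+\alpha)$. The equilibrium winning probabilities are thus
\begin{align}
P_B^e&=\tfrac13\big[2-t-2\sqrt{t(1-2t)}\,\big], && 0\le t\le\tfrac1{18} &&(k=1),\label{one}\\
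P_B^e&=\tfrac13\big[2-t-2\sqrt{2t(1-t)}\,\big], && 0\le t\le t_* &&(k=\infty),\label{many}
\end{align}
and $P_B^e=1/2$ for larger $t$. Below the threshold Bob starts at random and switches. Above it he makes his final choice by tossing a coin, which always gives him $1/2$.

To establish the equilibria, we show that no preparation or procedure does better for Alice. Let $0\le a\le\pi/2$, and let $D\ge0$ satisfy $\Pi D\Pi\le\sin^2\!a\,\Pi$ and $QDQ\ge\cos^2\!a\,Q$. For a unit vector $\psi$ with $p=\|\Pi\psi\|^2=\sin^2\chi$, $0\le\chi\le\pi/2$, the triangle inequality gives
\begin{equation}
\|\sqrt D\psi\|\ge\|\sqrt DQ\psi\|-\|\sqrt D\Pi\psi\|\ge\cos(\chi+a).
\end{equation}
Consequently
\begin{equation}
\bra\psi(I-D)\ket\psi\le f_a(p):=\sin^2\min\Big\{\arcsin\sqrt p+a,\ \frac\pi2\Big\}.
\label{bound}
\end{equation}
Bounds of this type are familiar from quantum searching \cite{Zalka}. For $p\le\cos^2a$ we have $f_a(p)=p\cos2a+\sin^2a+\sqrt{p(1-p)}\sin2a$, and beyond that point $f_a=1$. Hence $f_a$ is nondecreasing and concave, and Eq.~(\ref{bound}) survives averaging over mixed states and over Alice's records.

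By Eq.~(\ref{rule}) we may take $D=I-A$ and $a=a_n$. Step (ii) does not change the mean probability $p$ of Bob's box. After a whole stage this probability is therefore
\begin{equation}
p'\le f_{a_n}(p).
\label{stage}
\end{equation}
This holds in both games, and would hold even if arbitrary quantum operations obeying Eq.~(\ref{rule}) were allowed in step (iii). For three boxes a random start gives $p=1/3$, and switching wins with probability at least $1-f_{a_3}(1/3)$, which is Eq.~(\ref{many}).

For a single measurement on the particle, $A=\sum_iK_i\Pi K_i$ with $\Pi=\proj b$. If $Z$ is Hermitian and $K\ge0$, then $0\le\tr(ZKZK)\le\tr(Z^2K^2)$. Putting $Z_\pm=\proj\psi\pm\Pi$, we obtain
\begin{equation}
4\bra\psi A\ket\psi=\sum_i\big[\tr(Z_+K_iZ_+K_i)-\tr(Z_-K_iZ_-K_i)\big]\le\tr Z_+^2=2+2\bra\psi\Pi\ket\psi .
\end{equation}
Thus $2A\le I+\Pi$. Diagonal measurements made before or afterwards preserve this inequality, since they commute with $\Pi$. For $t\le1/2$, Eq.~(\ref{bound}) now applies to $D=I+\Pi-2A$ with $\sin^2a=2t$, and gives $2p'\le p+f_a(p)$. At $p=1/3$ this is Eq.~(\ref{one}). Both equilibria are proved, and neither threshold can be lowered.

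We turn to $N$ boxes. When the particle cannot be moved, Bob should hold his first box and switch only at the end, winning with probability $1-1/N$ \cite{Rao}. This is no longer best in general, since a box held for a long time can be filled little by little. We shall prove that for all $N$ and all $t_3,\dots,t_N\in[0,1]$, both the box game and the continuous game have the value
\begin{equation}
P_B^e=\cos^2\Big[\min_{2\le n\le N}\Big(\theta_n+\sum_{j=3}^na_j\Big)\Big],
\label{main}
\end{equation}
where the sum is empty for $n=2$.

Bob's strategy is to wait for a dimension $n$ that attains the minimum. He then picks a random member of an orthonormal basis of ${\cal H}_n$, holds it, and finally switches to the orthogonal vector of ${\cal H}_2$. His box starts with mean probability $\sin^2\theta_n$, and by Eq.~(\ref{stage}) the angle grows by at most $a_j$ at stage $j$. He therefore obtains at least the value (\ref{main}).

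Alice must guard against every sequence of choices. Call a density operator on an $n$-dimensional space {\it regular with weight $p$} if, for some unit vector $c$, it has the form
\begin{equation}
\rho=p\proj c+h\,(I-\proj c),\qquad h=\frac{1-p}{n-1},\qquad 0<p\le\frac1n .
\label{regular}
\end{equation}
She starts with a maximally entangled state, for which $p=1/N$. She will keep the joint state pure and the state of the particle regular, conditionally on all her outcomes, which may even be disclosed to Bob. We show first that she can select an empty box without lowering the weight, and then that she can raise the weight by measurements.

Let Bob name any $b$. Choose a unit vector $g\perp b$ such that $c$ lies in the span of $b$ and $g$, and complete them to an orthonormal basis of ${\cal H}_n$ by $w_1,\dots,w_{n-2}$. Then $\rho=B+hW$, where $W=\sum_j\proj{w_j}$ and $B$ acts on the span of $b,g$ with eigenvalues $p,h$. For $x\in[p,h]$ put
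\begin{equation}
y=\frac{1-x}{n-2},\qquad \eta=\frac{(n-2)h}y-(n-3),\qquad M=\frac{B-\eta x\proj b}{1-\eta}.
\end{equation}
Since $h<1/(n-1)$, we have $x\le h<y\le(n-1)h/(n-2)$, and hence $1/(n-1)\le\eta<1$. Substitution gives
\begin{equation}
\rho=\eta\,\big[x\proj b+yW\big]+\frac{1-\eta}{n-2}\sum_{j=1}^{n-2}\big[M+y(W-\proj{w_j})\big],
\label{split}
\end{equation}
and taking the trace shows that $\tr M=x+y$.

At $x=p$ the least eigenvalue of $M$ is at least $x$, because that of $B$ is $p$. At $x=h$ it is at most $x$, because $\bra bB\ket b\le h$. By continuity, there is an $x\in[p,h]$ for which the eigenvalues of $M$ are exactly $x$ and $y$. For this $x$, every bracket in Eq.~(\ref{split}) is regular in dimension $n-1$ with weight $x\ge p$. The first has the empty vector $g$ and the others have the empty vectors $w_j$, all orthogonal to $b$.

Write Eq.~(\ref{split}) as $\rho=\sum_i\pi_i\rho_i$, and let $\Psi_i$ purify $\rho_i$. Then $\sum_i\sqrt{\pi_i}\ket{\Psi_i}\ket i$ purifies $\rho$, and any two purifications are related by an isometry on the auxiliary system alone \cite{HJW}. Alice applies this isometry and reads $i$, which completes step (ii).

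Let $u$ be the normalized part of $\Psi_i$ in which the particle occupies the eigenvector of $\rho_i$ with eigenvalue $x$, and let $v$ be the normalized remainder. Then $\Psi_i=\sin\chi\,u+\cos\chi\,v$ with $\sin^2\chi=x$. Alice wants to produce the rotation
\begin{equation}
U:\quad u\mapsto u'=\cos\delta\,u-\sin\delta\,v,\qquad v\mapsto\cos\delta\,v+\sin\delta\,u,\qquad
\delta=\min\{a_n,\ \theta_{n-1}-\chi\},
\label{U}
\end{equation}
with all vectors orthogonal to $u,v$ fixed. It replaces $\chi$ by $\chi+\delta$ and changes only the Schmidt coefficients of $\Psi_i$, so the new state is regular with weight $\sin^2(\chi+\delta)$. Moreover, $|\bra\psi U\ket\psi|^2\ge\cos^2\delta\ge1-t_n$ for {\it every} unit vector $\psi$, which is stronger than Eq.~(\ref{rule}).

She can produce $U$ exactly by measurements, using the empty box as a workspace. We adapt the repeat-until-success idea of Oi \cite{Oi}. His projective scheme doubles the dimension, but with unsharp measurements one empty vector suffices. Suppose that the state is known to be orthogonal to a unit vector $z$, and let $r\perp z$ be another unit vector. For $0\le\gamma\le\pi/4$ the operators
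\begin{equation}
K_\pm=\frac1{\sqrt2}\Big[I+(\cos\gamma-1)\big(\proj r+\proj z\big)\pm\sin\gamma\,\big(\ket r\bra z+\ket z\bra r\big)\Big]
\end{equation}
are positive semidefinite and satisfy $K_+^2+K_-^2=I$. On vectors orthogonal to $z$, $\sqrt2K_\pm$ acts as the rotation by $\pm\gamma$ from $r$ towards $z$. Each outcome thus has probability $1/2$ for every such input. The step can be repeated with the rotated pair $r,z$, and the total angle performs a random walk on the circle.

Any prescribed angle can be reached in this way. As long as the remaining angle is not a multiple of $\pi/4$, Alice sets $\gamma$ equal to its distance from the nearest multiple. This phase ends after at most two steps on average. She then sets $\gamma=\pi/4$ and has a symmetric walk on eight points, which reaches a target at distance $l$ in $l(8-l)\le16$ steps on average.

Now let $z$ be the product of $e$ with any auxiliary state. Alice first turns $u$ into $z$, which leaves $u$ empty. She next turns $v$ by $\delta$ towards $u$, which leaves $u'$ empty. Last she turns $z$ into $u'$. The result is Eq.~(\ref{U}) on every input, with box $e$ empty again, after at most $12+18+12=42$ measurements on average.

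By induction, whatever Bob does, the weight on ${\cal H}_n$ is at least $\sin^2\omega_n$, where
\begin{equation}
\omega_N=\theta_N,\qquad \omega_{n-1}=\min\{\omega_n+a_n,\ \theta_{n-1}\}.
\end{equation}
The largest eigenvalue of the final state is at most $\cos^2\omega_2$, and $\omega_2$ is the minimum in Eq.~(\ref{main}). This proves Eq.~(\ref{main}) for the continuous game.

In the box game no auxiliary system is needed. The vectors $c,g,w_j$ can all be taken to be boxes, so that every operator in Eq.~(\ref{split}) is diagonal. Alice keeps the superposition $\sum_j\sqrt{\rho_{jj}}\ket j$ in place of a purification of $\rho$. The diagonal measurement $K_i=(\pi_i\rho_i\rho^{-1})^{1/2}$ turns it into the corresponding superposition for $\rho_i$, and Eq.~(\ref{U}) raises the weight as before. At the very end she measures the position secretly, so that Bob faces the regular state itself. This completes the proof of Eq.~(\ref{main}).

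The same argument solves the game for a classical host who may move the particle. Equation (\ref{stage}) is replaced by $1-p'\ge(1-t_n)(1-p)$, and Eq.~(\ref{split}) is realized by conditional sampling. Alice then moves the particle into the least likely box with probability at most $t_n$, raising the weight to $\min\{x+t_n(1-x),1/(n-1)\}$. The value is
\begin{equation}
P_B^{\rm cl}=\max_{2\le n\le N}\Big(1-\frac1n\Big)\prod_{j=3}^n(1-t_j).
\label{classical}
\end{equation}

To compare the two hosts, introduce the decreasing sequence
\begin{equation}
\tau_n=\sin^2(\theta_{n-1}-\theta_n)=\frac{(\sqrt{n-1}-\sqrt{n-2})^2}{n(n-1)}\le\frac1{4n(n-1)(n-2)},\qquad \tau_3=t_* .
\end{equation}
If all $t_n$ equal $t$, Eq.~(\ref{main}) shows that the game is fair exactly when $t\ge t_*$, {\it whatever the number of boxes}. For $t<t_*$, Bob should commit himself at the largest $n\le N$ with $\tau_n>t$. Letting $N\to\infty$ and then $t\to0$, this is $n\sim(4t)^{-1/3}$, against $n\sim t^{-1/2}$ in Eq.~(\ref{classical}), and
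\begin{equation}
1-P_B^e\sim\frac94(4t)^{1/3},\qquad 1-P_B^{\rm cl}\sim2\,t^{1/2}.
\end{equation}
The ratio of the quantum host's winning probability to the classical host's is therefore unbounded. The choice $t_n=\tau_n$ also gives a fair game, with $\sum_nt_n\le t_*+\frac1{48}<\frac1{20}$ for every $N$. By Eq.~(\ref{classical}), a fair classical game needs $\sum_nt_n\ge(N-2)/(2N-2)$, which tends to $1/2$. The difference arises because the quantum disturbances of successive stages add as angles, so $\sum_nt_n$ does not bound their combined effect.

Finally, we ask whether entanglement can be dispensed with in the continuous game. For $N=3$ and $0<t\le t_*$ it cannot. If Alice prepares vectors $\psi$ of the particle alone and Bob picks $b$ uniformly on the sphere, then $p=|\langle b|\psi\rangle|^2$ is a nonconstant variable with mean $1/3$. As $f_{a_3}$ is strictly concave near $1/3$, Eq.~(\ref{bound}) gives Bob strictly more than Eq.~(\ref{many}).

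The conjecture of Ref.~\cite{DAriano} concerns a host who draws a unit vector $\psi$ from a distribution $\nu$, records it classically, and never touches the particle. We take $\nu$ to be invariant under the overall phase. We prove, for every $N\ge3$, that {\it she can hold Bob to $1-1/N$ if and only if $\nu$ is uniform}. For $N=3$, sufficiency was shown in Ref.~\cite{DAriano} and necessity is the conjecture.

For sufficiency, let Alice always choose $e$ uniformly among the unit vectors of ${\cal H}_n$ orthogonal to $b$ and $\psi$. Suppose first that $\psi$ is uniform in ${\cal H}_n$. By invariance under the unitaries preserving the line of $b$, the variable $p=|\langle b|\psi\rangle|^2$ is independent of $e$, and $\psi$ is uniform given $e$ and $p$. The density of $p$ is proportional to $(1-p)^{n-2}$, while for a uniform vector of ${\cal H}_{n-1}$ it is proportional to $(1-p)^{n-3}$. By Bayes' rule, each opening therefore restricts Bob's density for $\psi$ to ${\cal H}_{n-1}$ and multiplies it by $1-p=\|Q\psi\|^2$, up to normalization.

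His final density is thus a sum of squared moduli of homogeneous polynomials of degree $N-2$ in the coordinates $\psi_0,\psi_1$ of ${\cal H}_2$. Take $\psi_0$ along his final vector. The monomials $\psi_0^j\psi_1^{N-2-j}$ are orthogonal on the sphere, with or without the weight $|\psi_0|^2$. Since $|\psi_0|^2$ is uniform on $[0,1]$ under the invariant measure, this weight multiplies their squared norms by $(j+1)/N\le1-1/N$. This is the required bound.

For necessity, suppose that $\nu$, with some rule for opening boxes, holds Bob to $1-1/N$. Holding $b$ and then switching wins with probability $1-\bra b\bar\rho\ket b$, where $\bar\rho=\int\proj\psi\,d\nu$. Hence $\bar\rho=I/N$, and this strategy wins with probability exactly $1-1/N$ for every $b$. Take coordinates in any orthonormal basis, and let Bob hold $b=\ket0$. The final space is spanned by $b$ and a unit vector $s\perp b$ known to him, and $\psi_j=\langle s|\psi\rangle s_j$ for $j\ge1$.

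Instead of $s$, let him name the normalization of $s+\lambda s_1^k\bar s_2^{\,k-1}b$, where $k\ge1$ and $\lambda$ is a small complex number. This ray does not depend on the phase of $s$. Expanding the winning probability gives
\begin{equation}
P_B=1-\frac1N+2\,{\rm Re}\Big(\lambda\int F_k\,d\nu\Big)+O(|\lambda|^2),\qquad
F_k=\frac{Y_k}{(1-|\psi_0|^2)^{k-1}},\qquad Y_k=\psi_1^k\,\bar\psi_0\,\bar\psi_2^{\,k-1}.
\end{equation}
Here $F_k$ is set to zero where $|\psi_0|=1$, and it is continuous because $|F_k|^2\le1-|\psi_0|^2$. Since Bob cannot gain, $\int F_k\,d\nu=0$ for all $k$ and all bases. So $\nu$ annihilates the closed, unitarily invariant space ${\cal V}$ of continuous functions on the sphere generated by the $F_k$.

Let ${\cal Y}_{jk}$ be the space of harmonic polynomials homogeneous of degree $j$ in $\psi$ and $k$ in $\bar\psi$. We use two standard facts \cite{Rudin}. These spaces span a dense subspace of the continuous functions on the sphere, and a closed unitarily invariant subspace contains each ${\cal Y}_{jk}$ to which it is not orthogonal under the uniform measure. Now $Y_k\in{\cal Y}_{kk}$, because no variable occurs in it together with its conjugate. The product $F_k\bar Y_k$ is nonnegative and not identically zero, so ${\cal Y}_{kk}\subset{\cal V}$ for every $k\ge1$. By phase invariance, $\nu$ also annihilates ${\cal Y}_{jk}$ for $j\ne k$. It therefore agrees with the uniform distribution on a dense set of functions, and the two are equal.

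To summarize, measurement gives the host of the Monty Hall game an advantage that a classical reshuffle of the same size cannot reproduce. One collective measurement makes the three-box game fair with a ninth of the disturbance used before, and a sequence of measurements reaches the optimal threshold $(3-2\sqrt2)/6$ per stage for any number of boxes. Equation (\ref{main}) gives the value for every level of disturbance, and no quantum operation under the same limits improves on it. When the prize is untouched and the records are classical, the uniform preparation is the only optimal one in the continuous game.

\end{document}
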